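\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\diag}{diag}

\title{Quasi-Hermiticity of the XX Spin-Chain with Complex Boundary Fields: a Short Proof from a Bidiagonal Factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Korff, the open XX spin-chain with complex conjugate boundary fields inside the unit disc is quasi-Hermitian. We give a short proof of the whole theorem, including the expansions of the Hamiltonian and the metric in quasi-fermions. After a shift and a rescaling the one-particle Hamiltonian equals $B^{t}B$ with $B$ bidiagonal, and exchanging the two factors replaces it by a real symmetric matrix. Quasi-Hermiticity follows without any information about eigenvalues or eigenvectors. The same identity gives the completeness and normalisation of the Bethe wave functions, a closed formula for Korff's metric, and a similarity to a Hermitian nearest-neighbour chain.
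\end{abstract}

\section{Introduction}

A non-Hermitian Hamiltonian can generate a unitary time evolution if the inner product on the state space is chosen suitably. A basic lattice example is the XX chain with complex fields at its two ends,
\begin{equation}\label{H}
H=\frac12\sum_{m=1}^{M-1}\left(\sigma^x_m\sigma^x_{m+1}+\sigma^y_m\sigma^y_{m+1}\right)+\frac{\alpha\sigma^z_1+\beta\sigma^z_M}{2},
\end{equation}
together with its variant
\begin{equation}\label{Hprime}
H'=H-(\alpha+\beta)S^z,\qquad S^z=\frac12\sum_{m=1}^M\sigma^z_m .
\end{equation}
Both act on $V^{\otimes M}$, where $V=\mathbb C^2$ and $\sigma_m^{x,y,z}$ are the Pauli matrices at site $m$. Throughout the article we assume
\begin{equation}\label{disc}
\beta=\bar\alpha,\qquad |\alpha|<1,\qquad\text{and set}\qquad \rho=\sqrt{1-\alpha\beta}>0 .
\end{equation}
We write $X^t$ for the transpose and $X^*$ for the adjoint in the standard inner product. One calls $H$ \emph{quasi-Hermitian} \cite{SGH} if $\eta H=H^*\eta$ for some positive definite operator $\eta$, called a \emph{metric}.

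The main theorem of Korff's article \cite[Section 4]{Korff} states that $H$ and $H'$ are quasi-Hermitian under the condition (\ref{disc}). It also diagonalises them by ``quasi-fermions'' and constructs a metric for which the quasi-fermion creation and annihilation operators are mutually adjoint. Our aim is a simpler proof of all these statements, which are collected in Theorem \ref{main} below.

\subsection{A Hermitian partner with nearest-neighbour interaction}

The proof in \cite{Korff} starts from the Bethe ansatz and places the roots of the Bethe equation on the unit circle by means of a self-map of the disc. To obtain a metric one must also know that the roots are distinct and that no wave function has $\sum_x\psi(x)^2=0$. These two facts are used there without a separate argument.

Other treatments of the one-particle spectrum also rest on a secular equation; see Willms \cite{Willms} and Jin and Song \cite{JS}. Barnett and Joglekar \cite{BJ} obtain the disc (\ref{disc}) as a special case of eigenvalue inclusion results for dimerised chains. A different approach is to solve the one-particle intertwining equation directly, as done by Znojil \cite{Znojil} and Ruzicka \cite{Ruzicka}. Positivity is then an additional problem, and the Toeplitz solution found there is positive only on part of the region where the spectrum is real \cite{Barnett,Thesis}.

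We shall instead multiply two bidiagonal matrices in both orders. This shows that $H$ is similar to
\begin{equation}\label{h}
h=\frac12\sum_{m=1}^{M-1}t_m\left(\sigma^x_m\sigma^x_{m+1}+\sigma^y_m\sigma^y_{m+1}\right)+\frac{\alpha+\beta}{2}\,\sigma^z_M,
\end{equation}
where $t_1=\dots=t_{M-2}=1$ and $t_{M-1}=\rho$. The left field has moved to the right end, where the two imaginary parts cancel, and the last bond has been weakened. Since $h$ is Hermitian, there are no roots to locate or count, and no quadratic form to estimate.

The device of exchanging two factors is classical. It is the Darboux or commutation method \cite{Deift}, and for matrices it is a step of Rutishauser's LR algorithm \cite{Rutishauser}. It was used in \cite{CJT} to construct complex potentials with real spectrum. Our factor is a lattice analogue of the first order expression defining the Robin boundary conditions of Krej\v{c}i\v{r}\'{\i}k, B\'{\i}la and Znojil \cite{KBZ}. For real $\alpha$ it is, up to a scalar, the familiar triangular factor of the inverse Kac--Murdock--Szeg\H{o} matrix (see \cite{Fikioris} for this inverse). A nearest-neighbour Hermitian partner is known when the complex fields occupy the two \emph{central} sites of a chain \cite{BJ}. We are not aware of an earlier use of the factorisation for the chain (\ref{H}).

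\subsection{Plan of the article and results}

We use only the Jordan--Wigner transformation and elementary linear algebra.
\begin{itemize}
\item In Section 2 we establish the factorisation and deduce that $H$ and $H'$ are quasi-Hermitian.
\item In Section 3 the spectral theorem for a real symmetric matrix yields a complete set of normalised wave functions. We then check that they are the Bethe wave functions.
\item In Section 4 all the quasi-fermion identities follow from one conjugation, which completes the proof. As a by-product we obtain a formula for Korff's metric in which no Bethe roots appear.
\end{itemize}

\section{Quasi-Hermiticity from a factorisation}

\subsection{Fermions on the lattice}

We first recall some standard facts. The Jordan--Wigner operators $c_x=\big(\prod_{y<x}\sigma^z_y\big)\sigma^-_x$ obey the canonical anticommutation relations, and
\[
\sigma^z_m=2c_m^*c_m-1,\qquad
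\tfrac12\left(\sigma^x_m\sigma^x_{m+1}+\sigma^y_m\sigma^y_{m+1}\right)=-c^*_mc_{m+1}-c^*_{m+1}c_m .
\]
For an $M\times M$ matrix $Y$ put $Q(Y)=\sum_{x,y}Y_{xy}c_x^*c_y$. Let $S$ be the shift matrix, $S_{xy}=\delta_{x+1,y}$, and let $E_x$ be the projection onto the $x$th coordinate of $\mathbb C^M$. Then $S^z=Q(1)-M/2$ and
\begin{equation}\label{K}
H=-\frac{\alpha+\beta}{2}-Q(K),\qquad K=S+S^t-\alpha E_1-\beta E_M .
\end{equation}

Let $|0\rangle$ be the state with all spins down. The vectors
\[
|I\rangle=c^*_{x_1}\cdots c^*_{x_n}|0\rangle,\qquad I=\{x_1<\dots<x_n\}\subseteq\{1,\dots,M\},
\]
form an orthonormal basis. They identify $V^{\otimes M}$ with the exterior algebra of $\mathbb C^M$, on which $c_x^*$ is left multiplication by the $x$th unit vector. An invertible matrix $X$ acts on this algebra by
\[
\Gamma(X)\,v_1\wedge\dots\wedge v_n=Xv_1\wedge\dots\wedge Xv_n,\qquad \Gamma(X)|0\rangle=|0\rangle .
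\]
Clearly $\Gamma(XY)=\Gamma(X)\Gamma(Y)$ and $[\Gamma(X),S^z]=0$. Also $\Gamma(X)^*=\Gamma(X^*)$, because in each degree the matrix elements of $\Gamma(X)$ are the minors of $X$. Moreover
\begin{equation}\label{conj}
\Gamma(X)c_y^*\Gamma(X)^{-1}=\sum_xX_{xy}c_x^*,\qquad
\Gamma(X)c_y\Gamma(X)^{-1}=\sum_x(X^{-1})_{yx}c_x .
\end{equation}
The first formula restates the definition. The second is the adjoint of the first, applied to $(X^*)^{-1}$. Multiplying them gives
\begin{equation}\label{lift}
\Gamma(X)Q(Y)\Gamma(X)^{-1}=Q(XYX^{-1}).
\end{equation}
The use of (\ref{conj}) to pass from one-particle to many-particle metrics appears in \cite{Barnett}.

\subsection{Exchanging the factors}

Set $D=\diag(1,\dots,1,\rho)$ and
\begin{equation}\label{BJ}
B=D+\alpha S=\begin{pmatrix}1&\alpha&&\\&\ddots&\ddots&\\&&1&\alpha\\&&&\rho\end{pmatrix},
\qquad J=SD+DS^t-(\alpha+\beta)E_M .
\end{equation}
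By (\ref{disc}), the matrix $B$ is invertible and $J$ is real symmetric.

\begin{proposition}\label{factor}
We have
\begin{equation}\label{key}
B^tB=1+\alpha^2+\alpha K,\qquad BB^t=1+\alpha^2+\alpha J .
\end{equation}
Consequently $BK=JB$.
\end{proposition}

\begin{proof}
Use $D^2=1-\alpha\beta E_M$, $DS=S$, $S^tS=1-E_1$ and $SS^t=1-E_M$ to expand
\begin{align*}
B^tB&=1-\alpha\beta E_M+\alpha(S+S^t)+\alpha^2(1-E_1),\\
BB^t&=1-\alpha\beta E_M+\alpha(SD+DS^t)+\alpha^2(1-E_M).
\end{align*}
This is (\ref{key}). For $\alpha\neq0$ the equality $B(B^tB)=(BB^t)B$ now gives $BK=JB$. For $\alpha=0$ we have $B=1$ and $K=J$.
\end{proof}

\begin{corollary}\label{qh}
The Hamiltonians $H$ and $H'$ are quasi-Hermitian.
\end{corollary}

\begin{proof}
Let $\Omega=\Gamma(B)$. By (\ref{lift}), $\Omega H\Omega^{-1}=-\frac{\alpha+\beta}{2}-Q(J)$, which is the Hermitian operator $h$ of (\ref{h}). Hence $\Omega^*\Omega H=\Omega^*h\Omega=H^*\Omega^*\Omega$, and $\Omega^*\Omega$ is a metric for $H$. It commutes with $S^z$, so it is also a metric for $H'$.
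\end{proof}

\section{Spectrum and wave functions}

Korff's metric is built from eigenvectors of $K$ which are orthonormal for the \emph{bilinear} form $\sum_x\psi(x)\psi'(x)$. The factorisation supplies these as well.

\begin{proposition}\label{modes}
There are real numbers $\varepsilon_1,\dots,\varepsilon_M$ and an $M\times M$ matrix $\Psi$ such that
\[
\Psi^t\Psi=1,\qquad K\Psi=\Psi\diag(\varepsilon_j).
\]
\end{proposition}

\begin{proof}
Choose a real orthogonal matrix $U$ with $JU=U\diag(\varepsilon_j)$, $\varepsilon_j\in\mathbb R$. By (\ref{key}),
\[
(B^tU)^t(B^tU)=\diag(\mu_j),\qquad \mu_j=1+\alpha^2+\alpha\varepsilon_j .
\]
No $\mu_j$ vanishes, since $B$ is invertible. With any choice of square roots, the matrix
\begin{equation}\label{Psi}
\Psi=B^tU\diag(\mu_j^{-1/2})
\end{equation}
satisfies $\Psi^t\Psi=1$. The eigenvalue equation follows from $KB^t=B^tJ$, the transpose of $BK=JB$.
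\end{proof}

Denote the columns of $\Psi$ by $\psi_j(x)=\Psi_{xj}$. In \cite{Korff} the energies and wave functions are specified through the roots of
\begin{equation}\label{f}
f(z)=\sum_{m=0}^{M}z^{2m}+(\alpha+\beta)\sum_{m=0}^{M-1}z^{2m+1}+\alpha\beta\sum_{m=1}^{M-1}z^{2m}.
\end{equation}
The next proposition shows that the two descriptions agree.

\begin{proposition}\label{bethe}
We have $\varepsilon_j=2\cos k_j$ with distinct $k_j\in(0,\pi)$. The roots of $f$ are the $2M$ numbers $z_j^{\pm1}$, where $z_j=e^{ik_j}$, and
\begin{equation}\label{wave}
\psi_j(x)\;\propto\;(1+\alpha/z_j)\,z_j^{x}-(1+\alpha z_j)\,z_j^{-x}.
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $j$ and set $\psi(0)=-\alpha\psi(1)$, $\psi(M+1)=-\beta\psi(M)$. Then $K\psi=\varepsilon\psi$ reads
\[
\psi(x-1)+\psi(x+1)=\varepsilon\psi(x),\qquad 1\le x\le M .
\]
At the first site $x\in\{1,\dots,M\}$ where $|\psi|$ is maximal we have $|\psi(x-1)|<|\psi(x)|$ and $|\psi(x+1)|\le|\psi(x)|$. Thus $|\varepsilon|<2$, and $\varepsilon=2\cos k$ with $0<k<\pi$. The values at $x=0,1$ determine the solution of the recursion,
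\[
\psi(x)=\psi(1)\,\frac{\sin kx+\alpha\sin k(x-1)}{\sin k},\qquad 0\le x\le M+1 .
\]
This proves (\ref{wave}) and $\psi(1)\ne0$. As the columns of $\Psi$ are independent, it also shows that the $k_j$ are distinct. The condition $\psi(M+1)+\beta\psi(M)=0$ becomes
\[
0=\frac{\sin(M+1)k+(\alpha+\beta)\sin Mk+\alpha\beta\sin(M-1)k}{\sin k}=z^{-M}f(z)
\]
for $z=e^{\pm ik}$, where we used $\sin nk/\sin k=\sum_{m=0}^{n-1}z^{2m+1-n}$. This gives $2M$ distinct roots of a polynomial of degree $2M$.
\end{proof}

\section{Quasi-fermions and the metric}

We have shown that each wave function (\ref{wave}) can be normalised by $\sum_x\psi_j(x)^2=1$, and this fixes it up to sign. Following \cite{Korff}, define the quasi-fermions
\begin{equation}\label{cd}
\hat c_j^*=\sum_{x=1}^M\psi_j(x)c_x^*,\qquad \hat d_j=\sum_{x=1}^M\psi_j(x)c_x,
\end{equation}
and let $\hat c_j$, $\hat d_j^*$ be their respective adjoints. Replacing $z_j$ by $z_j^{-1}$ changes at most the sign of $\psi_j$. Neither these signs nor the numbering of the roots affect the formulae below. They therefore hold for any choice of one root from each reciprocal pair.

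\begin{theorem}[Korff]\label{main}
Let $\beta=\bar\alpha$ and $|\alpha|<1$. The quasi-fermions obey
\begin{equation}\label{car}
[\hat c_j^*,\hat d_l]_+=\delta_{jl},\qquad [\hat c_j^*,\hat c_l^*]_+=[\hat d_j,\hat d_l]_+=0,
\end{equation}
and they diagonalise both Hamiltonians:
\begin{align}
H&=-\frac{\alpha+\beta}{2}-\sum_{j=1}^M2\cos k_j\;\hat c_j^*\hat d_j,\label{Hdiag}\\
H'&=(M-1)\frac{\alpha+\beta}{2}-\sum_{j=1}^M(2\cos k_j+\alpha+\beta)\,\hat c_j^*\hat d_j .\label{Hpdiag}
\end{align}
The operator
\begin{equation}\label{eta}
\eta=\sum_{n=0}^M\;\sum_{j_1<\dots<j_n}\hat d^*_{j_1}\cdots\hat d^*_{j_n}|0\rangle\langle0|\hat d_{j_n}\cdots\hat d_{j_1}
\end{equation}
is positive definite, commutes with $S^z$, and has the inverse
\begin{equation}\label{etainv}
\eta^{-1}=\sum_{n=0}^M\;\sum_{j_1<\dots<j_n}\hat c^*_{j_1}\cdots\hat c^*_{j_n}|0\rangle\langle0|\hat c_{j_n}\cdots\hat c_{j_1}.
\end{equation}
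It satisfies
\begin{equation}\label{inter}
\eta\hat c_j^*=\hat d_j^*\eta,\qquad \eta\hat d_j=\hat c_j\eta,\qquad \eta H=H^*\eta,\qquad \eta H'=(H')^*\eta .
\end{equation}
\end{theorem}

\begin{proof}
Let $W=\Gamma(\Psi)$. Since $\Psi^{-1}=\Psi^t$, the formulae (\ref{conj}) and their adjoints give
\begin{equation}\label{W}
\begin{aligned}
\hat c_j^*&=Wc_j^*W^{-1},&\qquad \hat d_j&=Wc_jW^{-1},\\
\hat c_j&=(W^*)^{-1}c_jW^*,&\qquad \hat d_j^*&=(W^*)^{-1}c_j^*W^* .
\end{aligned}
\end{equation}
The first line implies (\ref{car}). Together with (\ref{lift}) it also gives $Q(K)=\sum_j\varepsilon_j\hat c_j^*\hat d_j$ and $Q(1)=\sum_j\hat c_j^*\hat d_j$, which proves (\ref{Hdiag}) and (\ref{Hpdiag}).

Both $W$ and $W^*$ fix $|0\rangle$. By (\ref{W}) the sums in (\ref{eta}) and (\ref{etainv}) are therefore
\[
\sum_I(W^*)^{-1}|I\rangle\langle I|W^{-1}=(WW^*)^{-1}
\qquad\text{and}\qquad
\sum_IW|I\rangle\langle I|W^*=WW^* .
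\]
These operators are positive definite, inverse to each other, and commute with $S^z$. Substituting $\eta=(W^*)^{-1}W^{-1}$ and (\ref{W}) proves the first two relations in (\ref{inter}). They imply
\[
\eta\,\hat c_j^*\hat d_j=\hat d_j^*\hat c_j\,\eta=(\hat c_j^*\hat d_j)^*\eta .
\]
The last two relations follow because the coefficients in (\ref{Hdiag}) and (\ref{Hpdiag}) are real.
\end{proof}

The proof of Korff's theorem is now complete. The same formulae allow us to carry out the sum over Bethe roots in (\ref{eta}), and to verify the symmetries required of $\eta$ in \cite[Section 2]{Korff}. Let $P$ reverse the order of the sites and let $T$ be complex conjugation in the spin basis.

\begin{corollary}\label{closed}
We have $\eta=\Gamma(G)$ with
\begin{equation}\label{G}
G=B^*\left[(1+\alpha^2+\alpha J)(1+\beta^2+\beta J)\right]^{-1/2}B,
\end{equation}
where the positive square root is taken. Moreover $P\eta P=T\eta T=\eta^{-1}$.
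\end{corollary}

\begin{proof}
We found that $\eta=\Gamma(G)$ with $G=(\Psi\Psi^*)^{-1}=\bar\Psi\Psi^t$. Inserting (\ref{Psi}) gives $G=B^*U\diag(|\mu_j|^{-1})U^tB$, which is (\ref{G}).

The vectors $|I\rangle$ are real, so $T\eta T=\Gamma(\bar G)=\Gamma(\Psi\Psi^*)=\eta^{-1}$. Let $\Pi$ be the permutation matrix of $x\mapsto M+1-x$. Since $|I\rangle$ is a spin basis vector times $\prod_{x\in I}(-1)^{x-1}$, the operators $P$ and $\Gamma(\Pi)$ differ by a sign depending only on the particle number. Hence $P\eta P=\Gamma(\Pi G\Pi)$. Now $\Pi\bar K\Pi=K$, and the eigenvalues of $K$ are real and simple. The normalisation thus forces $\Pi\bar\psi_j=\pm\psi_j$, and
$\Pi G\Pi=(\Pi\bar\Psi)(\Pi\bar\Psi)^*=\Psi\Psi^*=G^{-1}$.
\end{proof}

\subsection{Example $M=3$}

Take $\alpha=ig$ with $-1<g<1$. The eigenvalues of $J$ are $\pm\sqrt{2-g^2}$, for which $|\mu|=1$, and $0$, for which $|\mu|=1-g^2$. The normalised null vector is $u=(\rho,0,-1)^t/\sqrt{2-g^2}$. Formula (\ref{G}) gives
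\[
G=B^*\Big(1+\frac{g^2}{1-g^2}\,uu^t\Big)B
=\frac{1}{2-g^2}\begin{pmatrix}2&2ig&-g^2\\-2ig&2+g^2&2ig\\-g^2&-2ig&2\end{pmatrix}.
\]
This agrees with the $3\times3$ blocks of the metric in \cite[Section 6.1]{Korff}, which were found there from an ansatz suggested by perturbation theory.

\section{Conclusions}

The factorisation (\ref{key}) gives quasi-Hermiticity directly. It also reduces the reality of the energies, and the completeness, orthogonality and normalisability of the wave functions, to the spectral theorem for $J$. The role of the unit disc is visible in (\ref{h}): it is the region where the last coupling $\rho=\det B$ is real and non-zero. The strict inequality in (\ref{disc}) cannot be dropped, since for $M=2$ and $\alpha=i$ one has $K\ne0$ and $K^2=0$.

The locality of $h$ is consistent with the long range hopping found in \cite{Korff}. The Hermitian Hamiltonian studied there is $\eta^{1/2}H\eta^{-1/2}$, which is parity invariant. Ours is $\Gamma(B)H\Gamma(B)^{-1}$, which singles out one end of the chain. Being Hermitian and similar, the two are unitarily equivalent.

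\end{document}
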